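# Narrow systems and non-structure over a predicate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a countable theory with a very stably embedded predicate $P$. Shelah and Usvyatsov proved that $n$-stability over $P$ for all $n$ implies the Gaifman property, and conjectured that failure of this property yields many models over $P$. We replace $n$-stability by a weaker condition, $n$-narrowness, and show that its first nontrivial instance is a dividing line. A theory which is not $2$-narrow has the maximal number of models over $P$ in a proper class of cardinals, provably in ZFC. If $V=L$, this holds in every uncountable cardinal that is not weakly compact. These conclusions apply whenever the Gaifman property fails in $\aleph_2$, the first cardinal where it can fail, and whenever it fails for a theory that is binary over $P$.

## 1. Introduction

A complete theory $T$ with a unary predicate $P$ has the *Gaifman property* if each model of the theory of $P$ is the $P$-part of a model of $T$. Gaifman [Ga] asked whether this follows from categoricity over $P$. Shelah and Usvyatsov proposed a much stronger statement.

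**Conjecture 1.1** ([SU]). If a countable $T$ lacks the Gaifman property, then for all large regular $\lambda$ and all $\mu\ge\lambda$ it has $2^\lambda$ models of size $\mu$, pairwise non-isomorphic over $P$.

They work under Hypothesis 2.1 below, as we do, and divide the problem in two: stability should imply existence, and instability should imply non-structure. Their main theorem is the first half: if $T$ is $n$-stable over $P$ for every $n$, then it has the Gaifman property.

Stability allows one to *decide* a local type by a formula. For existence it suffices to leave *boundedly many* possibilities for each element of $P$ that a new tuple defines. We call the resulting condition $n$-narrowness.

**Theorem 1.2.** If $T$ is $m$-narrow for $1\le m\le n$, then every model of the theory of $P$ of size at most $\aleph_n$ is a $P$-part. If $T$ is $n$-narrow for all $n$, it has the Gaifman property. This hypothesis is strictly weaker than $n$-stability for all $n$.

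Every theory is $1$-narrow. Our main result is that failure of the next condition implies non-structure. Say that $T$ *has $\chi$ models over $P$ in $\mu$* if there are $\chi$ models of size $\mu$ with a common $P$-part $N$ of size $\mu$, none elementarily embeddable into another over $N$.

**Theorem 1.3.** Suppose that $T$ is not $2$-narrow. This is so if some model of the theory of $P$ of size $\aleph_2$ is not a $P$-part, or if $T$ is binary over $P$ and lacks the Gaifman property.

1. For every $\mu\ge2^{\aleph_0}$, $T$ has $2^{\aleph_1}\cdot\mu^{\aleph_0}$ models over $P$ in $\mu$. In particular, it has $2^\mu$ of them when $\mu$ is an uncountable strong limit of cofinality $\omega$.
2. If $\kappa=\kappa^{<\kappa}$ and $\mu\ge2^\kappa$, then $T$ has $2^{\kappa^+}$ models over $P$ in $\mu$.
3. If $V=L$, then $T$ has $2^\mu$ models over $P$ in every uncountable $\mu$ that is not weakly compact. The conclusion of Conjecture 1.1 then holds for all regular uncountable $\lambda$ and all $\mu\ge\lambda$, except possibly when $\mu=\lambda$ is weakly compact.

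We do not prove Conjecture 1.1 in full. Apart from the restrictions on cardinals, our non-structure argument does not reach theories which are $2$-narrow but fail narrowness at a higher level.

## 2. Background: the existence property and independent systems

### 2.1. Setting

Throughout, $T$ is countable and complete, $\mathcal C$ is its monster model, and $P$ is infinite. Tuples are finite.

**Hypothesis 2.1.** $P$ is stably embedded, and every $\emptyset$-definable relation on $P$ is $\emptyset$-definable in the theory $T^P$ of $P$.

We may therefore regard models of $T^P$ as elementary submodels of $P=P^{\mathcal C}$ with its induced structure. Write $P^A=A\cap P$. A set $A$ is *complete* if every formula over $A$ with a solution in $P$ has one in $P^A$. It has the *existence property* if it lies in a model with $P$-part $P^A$. Countable complete sets have this property, by the omitting types theorem.

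### 2.2. Basic definitions

A *$P$-function* is a $\emptyset$-definable function from a power of $\mathcal C$ to a sort of $P^{eq}$. Let $\pi(A)$ be the set of values of $P$-functions on tuples from $A$. By stable embeddedness and compactness, for each formula $\varphi$ the code of $\varphi(a,P)$ is a $P$-function of $a$.

**Definition 2.2.** A complete set $A$ is *narrow* if the following holds. Let $d$ be a tuple with $\pi(Ad)\subseteq(P^A)^{eq}$, let $\varphi(x)$ be a consistent formula over $Ad$, and let $g(x,y)$ be a $P$-function. Then there are $r<\omega$ and a consistent $\varphi'(x)$ over $Ad$, implying $\varphi$, such that
$$|\{g(a,b):\ \models\varphi'(a)\}|\le r\qquad\text{for every tuple }b\text{ from }A.$$

**Definition 2.3.** $T$ is *binary over $P$* if $\pi(A)\subseteq\operatorname{acl}^{eq}\big(\bigcup_{u,v\in A}\pi(uv)\big)$ for every $A$.

For example, a theory with quantifier elimination in a relational language of arity at most three is binary over $P$.

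### 2.3. Independent systems

Let $n\ge1$, and let $I$ be $\mathcal P(n)$ or $\mathcal P^-(n)=\mathcal P(n)\setminus\{n\}$. By recursion on $n$, call $\langle A_s:s\in I\rangle$ *independent* if it satisfies (a) and, when $n\ge2$, also (b) and (c).

- (a) $A_s\cap A_t=A_{s\cap t}$. If $0\notin s$, then $A_s\prec P$. If $0\in s$, then $A_s\prec\mathcal C$ and $P^{A_s}=A_{s\setminus\{0\}}$.
- (b) The lower half $\langle A_s:n-1\notin s\rangle$ and the upper half $\langle A_{s\cup\{n-1\}}\rangle$ are independent. The system of $P$-parts of the former is an elementary subsystem of that of the latter.
- (c) If $b_s\in A_s$ and $\models\varphi(b_s:s\in I)$, then $\varphi$ is satisfied by tuples $b'_s\in A_{s\setminus\{n-1\}}$ with $b'_s=b_s$ whenever $n-1\notin s$.

These are the good systems of [SU, §6] without the requirement that $\bigcup_{t\subsetneq s}A_t$ be stable for $0\in s\in I$. In [SU], $T$ is called $n$-stable if unions of good $\mathcal P^-(n)$-systems are stable over $P$.

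**Definition 2.4.** $T$ is *$n$-narrow* if the union of each countable independent $\mathcal P^-(n)$-system is narrow whenever it is complete.

For $n=2$, these unions are exactly the sets $M\cup N$ with $M\prec\mathcal C$ and $P^M\prec N\prec P$, both countable. They are always complete.

### 2.4. Previous work

The use of systems in this subject goes back to Shelah [Sh], who obtained non-structure in forcing extensions and deduced the Gaifman property from absolute categoricity. The induction in Section 4 follows the scheme of [Sh] and [SU].

Usvyatsov [U1] proved existence over all complete sets when all of them are stable. According to [U2], Bays, Kaplan and Simon have a similar theorem under another stability condition, which covers simple theories. I have not seen their preprint and make no comparison between their condition and narrowness. Pillay [Pi] proved Gaifman's conjecture for almost internal covers. Zhang [Zh] gave counterexamples to Conjecture 1.1 which lie outside Hypothesis 2.1.

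The non-structure proof uses three classical ideas: Gaifman's iterated ultrapowers, subadditive colourings (see [To], [LR]), and the device of moving a structure by automorphisms of a reduct, as in the Chang–Makkai theorem.

## 3. Basic facts

Coding definable subsets of $P$ gives two facts that we use without comment. First, $\operatorname{tp}(A/\pi(A))$ implies $\operatorname{tp}(A/P)$. Second, for $N\prec P$, the set $A\cup N$ is complete with $P$-part $N$ if and only if $\pi(A)\subseteq N^{eq}$.

Call $h$ a *$P$-map* if $h\cup\mathrm{id}_P$ is elementary.

**Lemma 3.1.** Let $R\prec\mathcal C$ be $\lambda^+$-saturated, $|A|\le\lambda$ and $\pi(A)\subseteq R^{eq}$. Every $P$-map from a subset of $A$ into $R$ extends to a $P$-map $A\to R$.

*Proof.* Add the identity on $\pi(A)$ to the map and extend by saturation. An elementary map on $A\cup\pi(A)$ which fixes $\pi(A)$ is a $P$-map. ∎

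**Lemma 3.2.** $T$ is $1$-narrow. If $T$ is $n$-stable for all $n$, then it is $n$-narrow for all $n$.

*Proof.* If $A\prec P$, strengthen $\varphi$ by fixing the code of the restriction of $g(x,\cdot)$ to $P$. By completeness of $Ad$, this can be done with a value in $A^{eq}$. Then $r=1$ works.

For the second assertion we use two results from [SU, §4]. A complete set obtained from a stable set by adding a tuple, without changing the $P$-part, is stable. Over a stable set, for any $\psi$, every consistent formula has a consistent strengthening that implies a complete $\psi$-type.

Let $A$ be stable. Apply these results over $Ad$ to the formula $\psi(x;y,z)$ saying that $z\in P$ represents $g(x,y)$, and obtain $\varphi'$. For each $b\in A$, completeness gives $z\in P^A$ such that $\psi(x;b,z)$ is consistent with $\varphi'$, hence implied by it. Thus stable sets are narrow, with $r=1$.

Finally, the stability requirements omitted from the definition of an independent $\mathcal P^-(n)$-system concern unions of independent $\mathcal P^-(m)$-systems with $m<n$. So if $T$ is $n$-stable for all $n$, induction shows that all independent $\mathcal P^-(n)$-systems are good, and their unions are stable. ∎

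**Example 3.3.** Let $T$ be the theory of the disjoint union of a pure set $P$ and a dense linear order. Its models are unstable over $P$, since realizing a cut adds nothing to $P$. However, the value of a $P$-function is determined, up to boundedly many possibilities, by those arguments that lie in $P$. Fixing the coordinates of $x$ that lie in $P$ shows that every complete set is narrow.

**Lemma 3.4.** If $T$ is binary over $P$ and $2$-narrow, then it is $n$-narrow for all $n$.

*Proof.* Let $A$ be the complete union of a countable independent $\mathcal P^-(n)$-system, $n\ge2$, and let $d,\varphi,g$ be given. By compactness, the values of finitely many $P$-functions on pairs of coordinates of $xy$ leave boundedly many possibilities for $g(x,y)$. Those involving only $y$ are fixed once $y=b$. So it suffices to bound finitely many $P$-functions $g_l(x,u)$, where $u$ is a single variable.

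The set $A$ is the union of the finitely many narrow sets $A_s\cup P^A$ with $0\in s$. Any formula over $Ad$ is over $A_s\cup P^A\cup d'$ for some tuple $d'$ from $Ad$. Strengthen $\varphi$ once for each pair $(l,s)$. ∎

**Example 3.5.** The Gaifman property can fail in this class. Consider finite structures with sorts $Q,P_0,P_1$, a map $Q\to P_1$, and a colouring $[Q]^2\to P_0$ with no monochromatic triangle. They can be amalgamated by giving new pairs new colours. Their Fraïssé limit has quantifier elimination in the language with these functions. Hence, for $P=P_0\cup P_1$, its theory satisfies Hypothesis 2.1 and is binary over $P$.

In every model the map $Q\to P_1$ is onto, so $|P_1|\le|Q|\le2^{|P_0|}$ by the Erdős–Rado theorem. But $T^P$ is the theory of two infinite sets.

## 4. Tight models and the existence property

**Definition 4.1.** Let $A$ be complete. A tuple $a$ is *tight over $A$* if for each $P$-function $g(x,y)$ there are $r<\omega$ and a formula $\chi(z,y)$ over $A$ such that
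$$\models\forall y\,\exists^{\le r}z\,\chi(z,y),\qquad \models\chi(g(a,b),b)\ \text{ for all tuples }b\in A.$$
A set is tight over $A$ if all its tuples are.

Adding elements of $A$ to a tight tuple keeps it tight.

**Lemma 4.2.** Let $A$ be complete.

1. If $B$ is tight over $A$, then $A\cup B$ is complete with $P$-part $P^A$.
2. Let $A'\supseteq A$ be complete, with $\operatorname{tp}(A'/Aa)$ finitely satisfiable in $A$. Formulas witnessing tightness of $a$ over $A$ also witness it over $A'$.
3. In Definition 4.1 one may allow $\chi$ to have an additional parameter $c$ which is tight over $A$.

*Proof.* (1) The finite set defined by $\chi(z,b)$ has its code in $(P^A)^{eq}$, so its elements lie there too.

(2) A counterexample $b\in A'$ would give one in $A$.

(3) Absorb all parameters of $\chi$ into $c$. The code of the set defined by $\chi(z,y,c)$ is a $P$-function of $(c,y)$. Let $\chi'(w,y)$ witness tightness of $c$ for this function. Use the formula saying that $z$ belongs to a set of size at most $r$ whose code satisfies $\chi'(w,y)$. ∎

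**Lemma 4.3.** Let $A\subseteq B$ be countable, with $A$ narrow and $B$ tight over $A$. Then some countable model containing $B$ is tight over $A$.

*Proof.* Use a Henkin construction to build the type over $B$ of an enumeration of a model containing $B$. Each condition is a consistent formula $\varphi(x)$ over $Ad$ for some $d\in B$. Interleave the usual tasks with one task for each tuple of variables and each $P$-function $g$ of that tuple and $y$.

For such a task, enlarge $x$ to contain the tuple, regard $g$ as a function of $(x,y)$, and pass to the $\varphi'$ and $r$ given by narrowness. Let $\chi(z,y)$ say that $g(\cdot,y)$ takes at most $r$ values on $\varphi'$ and that $z$ is one of them. Lemma 4.2(3) gives tightness. ∎

**Proposition 4.4.** Let $n\ge1$ and let $\nu\ge1$ be an ordinal. Assume that $T$ is $m$-narrow for all finite $m$ with $n\le m<n+\nu$. If the union $A$ of an independent $\mathcal P^-(n)$-system is complete and $|A|\le\aleph_\nu$, then $A$ lies in a model of size $|A|$ that is tight over $A$.

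*Proof.* We use induction on $\nu$, for all $n$ at once. By Lemma 4.3 we may assume that $A$ is uncountable. Expand a model containing $A$ by predicates for the $A_s$. Taking elementary submodels, write the system as the union of a continuous elementary chain $\langle A_s^\alpha\rangle$, $\alpha<|A|$. Its members are independent, and their unions $A^\alpha$ are complete and can be taken of size $|\alpha|+\aleph_0$.

We construct continuous increasing chains of elementary maps $f_\alpha$ on $A^\alpha$ and models $M_\alpha\supseteq f_\alpha(A^\alpha)$, with $M_\alpha$ tight over $f_\alpha(A^\alpha)$ and of the same size. Lemma 4.3 gives $M_0$.

At a successor step, suppose for notation that $f_\alpha$ is the identity. By elementarity and compactness, we can move $A^{\alpha+1}$ over $A^\alpha$ so that:

> $(*)$ Every formula over $M_\alpha$ satisfied by tuples $b_s\in A_s^{\alpha+1}$ is satisfied by tuples $b'_s\in A_s^\alpha$.

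This defines $f_{\alpha+1}$. Put $B_n=M_\alpha$ and, for $s\subsetneq n$, put $B_s=A^\alpha_s$ and $B_{s\cup\{n\}}=A_s^{\alpha+1}$.

This $\mathcal P^-(n+1)$-system is independent. Clause (c) and the equalities $M_\alpha\cap A_s^{\alpha+1}=A_s^\alpha$ follow from $(*)$. The only other point to check is independence of the lower half. In general, putting a model with the same $P$-part on top of an independent $\mathcal P^-(n)$-system gives an independent $\mathcal P(n)$-system. This follows by induction on $n$: for (c), quantify the top tuple existentially, reflect the others, and find a witness in the model indexed by $\{0,\dots,n-2\}$.

By Lemma 4.2, the union $B=M_\alpha\cup A^{\alpha+1}$ is complete and tight over $A^{\alpha+1}$. If $B$ is countable, Lemma 4.3 gives $M_{\alpha+1}$. Otherwise $|B|=\aleph_{\nu'}$ with $1\le\nu'<\nu$. The induction hypothesis for $(n+1,\nu')$ gives a model $M_{\alpha+1}\supseteq B$ tight over $B$. It is tight over $A^{\alpha+1}$ by Lemma 4.2(3).

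By $(*)$ and Lemma 4.2(2), a formula witnessing tightness at one stage does so at all later stages. We can therefore take unions at limits and at the end. Finally, pull the model back along $\bigcup_\alpha f_\alpha$. ∎

Theorem 1.2 follows from the case $n=1$, together with Lemmas 4.2(1) and 3.2 and Example 3.3.

## 5. Filtrations and automorphisms

### 5.1. Coherent filtrations

**Definition 5.1.** Let $\theta<\lambda$ be infinite regular cardinals. A *$\theta$-filtration of $\lambda$* consists of sets $D_\xi(\beta)\subseteq\beta$, for $\xi<\theta$ and $\beta<\lambda$, and a stationary set $E\subseteq\lambda$, such that:

- (D1) $D_\xi(\beta)$ increases with $\xi$, and its union is $\beta$.
- (D2) If $\alpha\in D_\xi(\beta)$, then $D_\xi(\alpha)=D_\xi(\beta)\cap\alpha$.
- (D3) Each $\delta\in E$ has a specified *ladder* $\langle(\alpha_j,\xi_j):j<\theta\rangle$. The $\alpha_j$ are strictly increasing, continuous and cofinal in $\delta$. The $\xi_j<\theta$ are strictly increasing, with $\xi_0=0$. Moreover,
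$$D_\xi(\delta)=\bigcup_{\xi_j\le\xi}\big(D_\xi(\alpha_j)\cup\{\alpha_j\}\big).\tag{1}$$
- (D4) For each $\alpha$, fewer than $\lambda$ initial segments of ladders end with $\alpha_j=\alpha$.

Write $\square(\lambda,E)$ for the following statement: $E\subseteq\lambda$ is a stationary set of ordinals of cofinality $\omega$, and there are clubs $C_\delta\subseteq\delta$, for limit $\delta<\lambda$, such that every limit point $\alpha<\delta$ of $C_\delta$ satisfies $\alpha\notin E$ and $C_\alpha=C_\delta\cap\alpha$.

Jensen proved that if $V=L$, such an $E$ exists for each regular uncountable $\lambda$ that is not weakly compact ([Je]; see [De, Chapter VII]).

**Lemma 5.2.** (a) If $\kappa=\kappa^{<\kappa}$, then $\kappa^+$ has a $\kappa$-filtration. (b) If $\square(\lambda,E)$ holds, then $\lambda$ has an $\omega$-filtration.

*Proof.* Put $D_\xi(0)=\emptyset$ and $D_\xi(\beta+1)=D_\xi(\beta)\cup\{\beta\}$.

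At a limit $\delta$ of cofinality at most $\theta$, the following step is available. Take an increasing continuous cofinal sequence $\langle\alpha_j:j<\operatorname{cf}\delta\rangle$. Choose strictly increasing $\xi_j<\theta$, starting at $0$, with $\alpha_l\in D_{\xi_j}(\alpha_j)$ for all $l<j$. Define $D_\xi(\delta)$ by (1). The sets in that union end-extend one another, so (D1) and (D2) persist.

For (a), use this step at every limit, and let $E$ consist of the ordinals of cofinality $\kappa$.

For (b), we also maintain that the limit points of $C_\delta$ lie in $D_0(\delta)$ whenever $\delta\notin E$. If $\delta\notin E$ and these limit points are cofinal, let $D_\xi(\delta)$ be the union of the $D_\xi(\alpha)$ over them. These sets end-extend one another by coherence. In all other cases $\operatorname{cf}\delta=\omega$, and we use the step above. If $\delta\notin E$ and $C_\delta$ has a limit point, we take $\alpha_0$ to be the largest one.

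In both cases (D4) follows by counting. ∎

### 5.2. Commuting automorphisms

Let $\Gamma$ be a set, and let $H$ be the free abelian group on generators $\tau_\gamma$, $\gamma\in\Gamma$. If $H$ acts on a structure $K$ and $s\subseteq\Gamma$, let $K_s$ be the set of elements fixed by every $\tau_\gamma$ with $\gamma\notin s$. This set is $H$-invariant. Call $c\in K^{eq}$ *$\gamma$-free* if the elements $\tau_\gamma^n c$, $n\in\mathbb Z$, are distinct.

**Lemma 5.3.** Every structure with Skolem functions has an elementary extension $K$, with an action of $H$ by automorphisms, such that for all $s\subseteq\Gamma$:

1. $K_s\prec K$, and $K_s$ is $\lambda^+$-saturated.
2. Suppose that $q(x)$ is a partial type over at most $\lambda$ elements of $K_s$, and that a $K_s$-definable function $G$ takes infinitely many values on realizations of $q$. For every $\gamma\notin s$, there is $a\in K_{s\cup\{\gamma\}}$ realizing $q$ with $G(a)$ $\gamma$-free.

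*Proof.* Begin with the trivial action. The Skolem functions ensure that $K_s\prec K$ at every stage.

Consider one instance of (2). The type $q\cup\{G(x)\ne c:c\in K_s^{eq}\}$ is finitely satisfiable in $K_s$. Take an ultrafilter $\mathcal U$ on $X=K_s^{|x|}$ containing the solution sets of its formulas. Let $K'$ be the iterated ultrapower of $K$ by $\mathcal U$ along $\mathbb Z$. Its elements are classes of functions $X^{\mathbb Z}\to K$ that depend on finitely many coordinates.

The group $H$ acts on $K'$ through the values of these functions, and this action commutes with the shift of $\mathbb Z$. Modify the action of the single generator $\tau_\gamma$ by composing it with the shift. The new action extends the one on $K$.

Let $a_n$ be the class of the $n$-th projection. Then $a_0$ realizes $q$, it lies in $K'_{s\cup\{\gamma\}}$, and $\tau_\gamma^na_0=a_n$. The $G(a_n)$ are distinct because no fibre of $G$ belongs to $\mathcal U$.

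The same construction, without $G$ and without modifying the action, realizes any type over $K_s$ in $K'_s$. Treat all current instances in succession, and repeat this $\lambda^+$ times. ∎

## 6. Consequences of the failure of 2-narrowness

In this section and the next, assume that $T$ is not $2$-narrow. Fix a $\theta$-filtration of $\lambda$ and disjoint stationary sets $E_i\subseteq E\setminus(i+1)$, for $i<\lambda$. Shrinking $E$, assume that it is their union. Put
$$\Gamma=\{(i,\beta,\zeta):i<\beta<\lambda,\ \zeta<\theta\},\qquad \Gamma_\alpha^\xi=\{(i,\beta,\zeta)\in\Gamma:\beta<\alpha,\ \zeta\le\xi\}.$$
Note that $|\Gamma_\alpha^\xi|<\lambda$. Let $H$ be as in Section 5.2.

**Proposition 6.1.** There are a $P$-function $g$, a model $M=\bigcup_{\alpha<\lambda,\,\xi<\theta}M_\alpha^\xi$, and an action of $H$ on $P^M$ by elementary permutations, such that:

1. $M_\alpha^\xi\prec M$ has size less than $\lambda$ and increases with $\xi$. If $\alpha\in D_\xi(\beta)$, then $M_\alpha^\xi\subseteq M_\beta^\xi$.
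2. The $P$-part of $M_\alpha^\xi$ is $H$-invariant and is fixed pointwise by $\tau_\gamma$ for $\gamma\notin\Gamma_{\alpha+1}^\xi$.
3. For each $\delta\in E_i$, with ladder $\langle(\alpha_j,\xi_j)\rangle$, there is a tuple $z_\delta\in M$ with the following property. Whenever $\alpha_j>i$, there is $m_{\delta,j}\in M_{\alpha_j}^{\xi_{j+1}}$ such that $g(z_\delta,m_{\delta,j})$ is $(i,\alpha_{j+1},\xi_{j+1})$-free.

Note that $H$ is not required to act on $M$ itself.

*Proof.* **Step 1: the ambient structure.** Let $U\cup N$, $d$, $\varphi$, $g$ witness the failure of $2$-narrowness, where $U$ is a model. Enlarge $d$ to contain all parameters of $\varphi$. Choose a countable model $\mathcal M\supseteq U\cup N\cup d$ with $P$-part $N$. The structure $(\mathcal M,U,d)$ satisfies the following first order scheme, at first with $b$ ranging over $U\cup P$:

> $(\dagger)$ For every $r$, and every consistent formula $\varphi'(x)$ in the language of $T$ over $U\cup P\cup d$ that implies $\varphi$, there is $b\in U$ such that $g(\cdot,b)$ takes more than $r$ values on $\varphi'$.

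To arrange that $b\in U$, change $g$ as follows. For each set of coordinates of $y$, take the code of the function obtained from $g(x,y)$ by letting those coordinates range over $P$. Replace $g$ by the tuple of these codes.

Now replace $(\mathcal M,U,d)$ by a $\lambda^+$-saturated elementary extension. By saturation of $U$, there are an increasing chain $V_\alpha\prec(\mathcal M,U,d)$, $\alpha<\lambda$, of substructures of size at most $\lambda$, and maps
$$e_\alpha:V_\alpha\to U\cap V_{\alpha+1}$$
which are elementary in the language of $T$ and fix $U\cap V_\alpha$ pointwise. Add symbols for all $V_\alpha$ and $e_\alpha$, add Skolem functions, and apply Lemma 5.3. Regard the resulting $K$, in the language of $T$, as an elementary submodel of $\mathcal C$. From now on $U,V_\alpha,e_\alpha$ are interpreted in $K$. Put
$$V_\alpha^\xi=V_\alpha\cap K_{\Gamma_\alpha^\xi},\qquad S_\alpha^\xi=U\cap V_\alpha^\xi.$$

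These are $H$-invariant, $\lambda^+$-saturated models of $T$, increasing in both indices. Each $(V_\alpha^\xi,S_\alpha^\xi,d)$ is a $\lambda^+$-saturated model of $(\dagger)$. The map $e_\alpha$ commutes with $H$ and sends $V_\alpha^\xi$ into $S_{\alpha+1}^\xi$.

We construct models $M_\alpha^\xi\prec\mathcal C$, not necessarily inside $K$, by lexicographic recursion on $(\alpha,\xi)$. They will satisfy (1), and
$$\text{the $P$-part of }M_\alpha^\xi\text{ is an $H$-invariant subset of }S_{\alpha+1}^\xi.\tag{2}$$
This implies clause (2) of the proposition. Write
$$B_\beta^\xi=\bigcup_{\alpha\in D_\xi(\beta)}M_\alpha^\xi.$$
By (D2), this set is empty or is the union of a chain of models. Its $P$-part lies in $S_\beta^\xi$.

**Step 2: the construction along a ladder.** Fix $\delta\in E_i$. Put $B^\xi=B_\delta^\xi=\bigcup_{\xi_j\le\xi}M_{\alpha_j}^\xi$ and $\beta_\xi=\sup\{\alpha_j+1:\xi_j\le\xi\}$. As the models become available, we choose increasing $P$-maps $h_\xi:B^\xi\to S_{\beta_\xi}^\xi$ and realizations $a_\xi\in V_{\beta_\xi}^\xi$ of $\varphi$ such that
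$$\operatorname{tp}(a_\xi/d\,h_\zeta(B^\zeta)P)=\operatorname{tp}(a_\zeta/d\,h_\zeta(B^\zeta)P)\qquad(\zeta<\xi).$$
Let $C^\zeta=d\cup h_\zeta(B^\zeta)\cup\pi(d\,a_\zeta\,h_\zeta(B^\zeta))$.

At step $\xi$, put $W=\bigcup_{\zeta<\xi}B^\zeta$, $h=\bigcup_{\zeta<\xi}h_\zeta$, $\beta=\sup_{\zeta<\xi}\beta_\zeta$, and
$$q(x)=\{\varphi(x)\}\cup\bigcup_{\zeta<\xi}\operatorname{tp}(a_\zeta/C^\zeta).$$
This is a consistent type in the language of $T$, and each of its realizations meets the requirement on the type of $a_\xi$. After choosing representatives of imaginaries, it has fewer than $\lambda$ parameters, all in $V_\beta^\xi\cap(U\cup P\cup d)$.

Unless $\xi=\xi_{j+1}$ for some $j$ with $\alpha_j>i$, let $a_\xi\in V_\beta^\xi$ realize $q$, and extend $h$ to $h_\xi$ by Lemma 3.1.

Suppose that $\xi=\xi_{j+1}$ and $\alpha_j>i$. Then $\beta=\alpha_j+1$ and $W=\bigcup_{\zeta<\xi}M_{\alpha_j}^\zeta$. By $(\dagger)$ and saturation, there is $b_j\in S_\beta^\xi$ such that $g(\cdot,b_j)$ takes infinitely many values on the realizations of $q$ in $V_\beta^\xi$. We make the following *request*, to be met in Step 4:

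> $M_{\alpha_j}^\xi$ contains a tuple $m_{\delta,j}$ such that $h\cup\{m_{\delta,j}\mapsto b_j\}$ is a $P$-map.

The index $\gamma=(i,\alpha_{j+1},\xi)$ is not in $\Gamma_\beta^\xi$. Apply Lemma 5.3(2) to $q\cup\{x\in V_\beta\}$. We obtain a realization $a_\xi\in V_{\beta_\xi}^\xi$ of $q$ for which $c_j=g(a_\xi,b_j)$ is $\gamma$-free. Extend $h\cup\{m_{\delta,j}\mapsto b_j\}$ to $h_\xi$ by Lemma 3.1.

Make all choices using fixed well-orderings. The request then depends on $\delta$ only through $i$, $\xi$ and the ladder up to $(\alpha_j,\xi_j)$. It refers only to models constructed before $M_{\alpha_j}^\xi$. By (D4) and the condition $i<\alpha_j$, each $M_\alpha^\xi$ receives fewer than $\lambda$ distinct requests.

**Step 3: the end of a ladder.** At stage $\delta\in E_i$, Step 2 for $\delta$ has been completed. Put $h=\bigcup_\xi h_\xi$, and let $a\in\mathcal C$ realize $\bigcup_\xi\operatorname{tp}(a_\xi/C^\xi)$. Then
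$$\pi(a\,h(B^\xi))\subseteq(V_\delta^\xi)^{eq},\qquad g(a,b_j)=c_j.$$
The map $e_\delta$ fixes the range of $h$ pointwise. Extend it to an automorphism $\hat e$ of $\mathcal C$. Extend $h$ to an automorphism $\hat h$ fixing $P^K$ pointwise. For $z_\delta=\hat h^{-1}\hat e(a)$ we get
$$\pi(z_\delta B^\xi)\subseteq(S_{\delta+1}^\xi)^{eq},\qquad g(z_\delta,m_{\delta,j})=e_\delta(c_j).$$
Since $e_\delta$ is elementary and commutes with $H$, the element $e_\delta(c_j)$ is $(i,\alpha_{j+1},\xi_{j+1})$-free.

**Step 4: the models at stage $\alpha$.** Let $A^\xi$ be $B_\alpha^\xi$, with $z_\alpha$ added if $\alpha\in E$. These sets increase with $\xi$, and $\pi(A^\xi)\subseteq(S_{\alpha+1}^\xi)^{eq}$.

Applying Lemma 3.1 successively, we find a $P$-map on their union that sends each $A^\xi$ into $S_{\alpha+1}^\xi$. Extend it to an automorphism $\sigma$ of $\mathcal C$ fixing $P^K$ pointwise, and let $R^\xi=\sigma^{-1}(S_{\alpha+1}^\xi)$. The $R^\xi$ form an increasing chain of $\lambda^+$-saturated models. Each contains $A^\xi$ and has the same $P$-part as $S_{\alpha+1}^\xi$.

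Choose $M_\alpha^\xi\prec R^\xi$ by recursion on $\xi$. Each request addressed to it can be met in $R^\xi$: we have $W\subseteq R^\xi$ and $h(W)b_j\subseteq S_{\alpha+1}^\xi$, so Lemma 3.1 extends $h^{-1}$ to $b_j$. Collect one tuple for each request, the set $A^\xi$, and the models $M_\alpha^\zeta$ for $\zeta<\xi$. Close this set under Skolem functions of $R^\xi$ and under the action of $H$ on $P^{R^\xi}$.

Each orbit in $P^{R^\xi}$ has size at most $|\Gamma_{\alpha+1}^\xi|+\aleph_0$. So the resulting model $M_\alpha^\xi$ has size less than $\lambda$, and it satisfies (2).

By (D1), the family of all $M_\alpha^\xi$ is directed. Its union $M$ is the required model. ∎

## 7. Many models

**Theorem 7.1.** Suppose that $T$ is not $2$-narrow, $\lambda$ has a $\theta$-filtration, and $\mu\ge2^{<\lambda}$. Let $\Lambda\subseteq{}^\theta\mu$ contain the constant sequences and have only $\mu$ proper initial segments. Then $T$ has $2^\lambda\cdot|\Lambda|$ models over $P$ in $\mu$.

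*Proof.* Take $M$ and $g$ from Proposition 6.1. We extend $M$ to a model $M^*$ whose $P$-part has many automorphisms, no quotient of two of which extends to an elementary embedding of $M^*$ into itself.

**An ultrafilter.** Let $J=2\times\{\eta\restriction(\xi+1):\eta\in\Lambda,\ \xi<\theta\}$. Each pair $(\varepsilon,\eta)\in{}^\lambda2\times\Lambda$ determines a function
$$t:\Gamma\to J,\qquad t(i,\beta,\xi)=(\varepsilon(i),\eta\restriction(\xi+1)).$$
Let $\mathcal T$ be the set of these functions. It has size $2^\lambda\cdot|\Lambda|$, but its members have at most $\mu$ restrictions to any $\Gamma_\alpha^\xi$.

Let $\Omega$ be the set of finitely supported functions $\Gamma\times J\to\mathbb Z$. For $t\in\mathcal T$ and $v\in\Omega$, put
$$\sigma_t(v)=\prod_{\gamma\in\Gamma}\tau_\gamma^{\,v(\gamma,t(\gamma))}\in H.$$

Call $Z\subseteq\Omega$ *thin* if, for some coordinate, $Z$ meets each line in that coordinate direction at most once. Finitely many thin sets cannot cover $\Omega$. Indeed, given $n$ of them, take a box of side $r>n$ in the $l$ directions involved. They cover at most $nr^{l-1}$ of its $r^l$ points. Fix an ultrafilter $\mathcal D$ on $\Omega$ containing no thin set.

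**The models.** Say that $x:\Omega\to M$ has *bound* $(\alpha,\xi)$ if its range lies in $M_\alpha^\xi$ and $x(v)$ depends only on $v\restriction(\Gamma_{\alpha+1}^\xi\times J)$. Finitely many bounded functions have a common bound, by (D1) and Proposition 6.1(1). A Skolem function of the corresponding $M_\alpha^\xi$ then gives, for any existential formula in these functions, a bounded function which is a witness wherever a witness exists.

For a bounded $P$-valued $x$, define $(\sigma_t^{\pm1}x)(v)=\sigma_t(v)^{\pm1}(x(v))$. By Proposition 6.1(2), this function has the same bound $(\alpha,\xi)$ as $x$, and it depends on $t$ only through $t\restriction\Gamma_{\alpha+1}^\xi$.

Hence there is a family $\mathcal X$ of at most $\mu$ bounded functions which contains the constants, contains pointwise witnesses for all existential formulas in its members, and is closed under all $\sigma_t^{\pm1}$. Łoś's theorem holds for $M^*=\mathcal X/\mathcal D$, so $M\prec M^*$.

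Every element of $N^*=P^{M^*}$ has a $P$-valued representative: use a witness $y$ for $P(y)\wedge(P(x)\to y=x)$. Thus each $\sigma_t$ induces an automorphism of $N^*$, and so of $(N^*)^{eq}$.

Suppose that $c\in(P^M)^{eq}$ is $\gamma$-free and $t(\gamma)\ne t'(\gamma)$. Since $H$ is abelian,
$$v\mapsto\sigma_{t'}(v)^{-1}\sigma_t(v)c\quad\text{is injective on each line in direction }(\gamma,t(\gamma)).\tag{3}$$
In particular $\sigma_tc\ne\sigma_{t'}c$. Such $c$ and $\gamma$ exist, and $t(\gamma)$ takes $\mu$ values. Therefore $|N^*|=|M^*|=\mu$.

Let $M_t$ be the copy of $M^*$ obtained by renaming each $p\in N^*$ as $\sigma_t(p)$. Its $P$-part is the structure $N^*$.

**Non-embeddability.** Suppose that $t\ne t'$ and that $M_t$ embeds elementarily into $M_{t'}$ over $N^*$. Then there is an elementary map $f:M^*\to M^*$ with
$$f\restriction N^*=\sigma_{t'}^{-1}\sigma_t.$$
Choose $i$ and $\xi^*$ so that $t$ and $t'$ differ at every $(i,\beta,\xi)\in\Gamma$ with $\xi\ge\xi^*$. For each tuple $u\in M$, fix a representative $f_u$ of $f(u)$ and a bound $(\alpha(u),\xi(u))$ for it. Define
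$$F(\alpha)=\sup\Big\{\alpha(u)+1:u\text{ a tuple from }\bigcup_{\xi<\theta}M_\alpha^\xi\Big\}<\lambda.$$

For $\delta\in E_i$, write its ladder as $\langle(\alpha_j^\delta,\xi_j^\delta)\rangle$. Choose $j_\delta$ with $\alpha^\delta_{j_\delta}>i$ and $\xi^\delta_{j_\delta}>\max(\xi^*,\xi(z_\delta))$. We claim that
$$\alpha_{j+1}^\delta\ge F(\alpha_j^\delta)\quad\text{for some }\delta\in E_i\text{ and }j\ge j_\delta.$$

By Fodor's lemma, $\alpha^\delta_{j_\delta}$ has a constant value $\alpha^*$ on a stationary set. Choose $\beta^*>\alpha^*$ of cofinality $\theta$ and closed under $F$. Take $\delta>\beta^*$ in that stationary set, and consider the least index at which its ladder reaches or passes $\beta^*$. This index exceeds $j_\delta$. It is not a limit, because the ladder is continuous and $\operatorname{cf}\beta^*=\theta$. Writing it as $j+1$, we have $F(\alpha_j^\delta)<\beta^*\le\alpha^\delta_{j+1}$, as claimed.

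For these $\delta$ and $j$, put
$$\gamma=(i,\alpha^\delta_{j+1},\xi^\delta_{j+1}),\qquad m=m_{\delta,j},\qquad c=g(z_\delta,m).$$
The function $f_{z_\delta}$ does not depend on the coordinate $(\gamma,t(\gamma))$, because $\xi^\delta_{j+1}>\xi(z_\delta)$. Neither does $f_m$, because $\alpha^\delta_{j+1}\ge\alpha(m)+1$. Since $f$ is elementary, the set
$$\{v\in\Omega:\ g(f_{z_\delta}(v),f_m(v))=\sigma_{t'}(v)^{-1}\sigma_t(v)c\}$$
belongs to $\mathcal D$. But $c$ is $\gamma$-free, so this set is thin by (3). This is a contradiction. ∎

*Proof of Theorem 1.3.* The two sufficient conditions for failure of $2$-narrowness follow from Theorem 1.2 and Lemma 3.4. We now apply Theorem 7.1 with the filtrations of Lemma 5.2.

For (1), take $\theta=\omega$, $\lambda=\omega_1$ and $\Lambda={}^\omega\mu$. For an uncountable strong limit $\mu$ of cofinality $\omega$ we have $\mu^{\aleph_0}=2^\mu$.

For (2), take $\theta=\kappa$ and $\lambda=\kappa^+$, and let $\Lambda$ be the set of constant sequences.

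For (3), assume $V=L$. If $\mu$ is regular, uncountable and not weakly compact, Jensen's theorem allows $\theta=\omega$ and $\lambda=\mu$. If $\mu$ is singular, take $\theta=\operatorname{cf}\mu$, $\lambda=\theta^+$ and $\Lambda={}^\theta\mu$. Here GCH gives $\theta^{<\theta}=\theta$, $\mu^{<\theta}=\mu$ and $|\Lambda|=2^\mu$. If $\mu$ is weakly compact, (1) gives $\mu$ models, and $\mu>2^\lambda$ for every $\lambda<\mu$. ∎

In view of Theorem 1.2, what remains of Conjecture 1.1, apart from the restrictions on cardinals, would follow from a positive answer to the next question.

**Question 7.2.** Does failure of $n$-narrowness for some $n\ge3$ imply non-structure over $P$?

The argument above does not directly extend. Lemma 3.1 embeds one model into a saturated one over $P$. For higher $n$, one would have to embed several models at once while respecting the relations between them, and narrowness at lower levels does not determine those relations.
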